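\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{xpar}[theorem]{}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareRobustCommand{\FGamma}{\underline{\Gamma}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\etale}{\'etale}
\newcommand{\pref}[1]{\textup{(\ref{#1})}}

\begin{document}

\title[Zero cycles and incidence subspaces]
{Families of zero cycles and incidence subspaces:\\
a short proof of representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

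\begin{abstract}
Rydh has shown that families of zero cycles of degree $d$ on a separated
algebraic space $X/S$ are parameterized by a separated algebraic space
$\Gamma^d(X/S)$. We give a short proof of this theorem, with no further
hypotheses on $X$ or $S$. The main tool is the \emph{incidence subspace} of a
family: a point lies on it if every function vanishing at that point has norm
zero. This subspace commutes with arbitrary base change, and it yields both
the \etale{} charts and the sheaf property.
\end{abstract}

\maketitle

\setcounter{secnumdepth}{0}
\section{Introduction}

An effective zero cycle $x_1+\dots+x_d$ on an affine variety is determined by
its norm $b\mapsto b(x_1)\cdots b(x_d)$. Over an arbitrary base ring, norms
are formalized by Roby's multiplicative polynomial laws, which are represented
by the algebra of divided powers~\cite{roby1,roby2}. In characteristic zero
one can use traces instead, as Ang\'eniol did in his construction of the Chow
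scheme~\cite{angeniol}.

Rydh globalized Roby's construction. He defines a family of zero cycles on
$X/S$, parameterized by $T$, to be a closed subspace $Z\inj X\times_S T$ which
is integral over $T$, together with a norm $\alpha$ on $Z/T$. Two families are
identified when they come from a common smaller subspace. This gives a functor
$\FGamma^d_{X/S}$, and his main result is the following.

\begin{maintheorem}[{\cite[Thm.~3.4.1]{rydh}}]
Let $X\to S$ be a separated morphism of algebraic spaces. Then
$\FGamma^d_{X/S}$ is represented by an algebraic space separated over~$S$.
\end{maintheorem}

In this article we give a simpler proof. From the theory of divided powers it
uses only three basic facts due to Roby, stated in~\pref{X:roby}. No result
of~\cite{rydh} is used.

\subsection{The incidence subspace}
To glue families one needs a canonical choice of $Z$. Rydh takes the smallest
choice, the \emph{image}, which is defined by the kernel of the norm. The
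image does not commute with flat base change, and it takes work to show that
it commutes with \etale{} base change.

We make a larger choice. A point $x$ of $X\times_S T$ cuts out an ideal $I_x$
on $Z$, and we declare $x$ to lie on the family if the norm of $I_x$ is zero.
This defines a closed subspace $C(\alpha)$ of $X\times_S T$. It is immediate
that $C(\alpha)$ is independent of $Z$ and commutes with every base change.
The one algebraic input is the Cayley--Hamilton theorem, which says that
$\alpha$ lives on $Z\cap C(\alpha)$. All of this is proved
in~\S\ref{S:incidence}.

\subsection{Representability}
Let $U\to X$ be \etale{} with $U$ affine. The cycles on $U$ whose incidence
subscheme embeds in $X$ form an open subscheme of $\Gamma^d(U/S)$. If
$Z\subseteq C(\alpha)$, then lifting the family $(Z,\alpha)$ to this open
subscheme is the same as lifting the morphism $Z\to X$ to $U$. Hence these
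open subschemes are \etale{} over $\FGamma^d_{X/S}$, and they cover it. The
same lifts show that $C(\alpha)$ is integral over $T$. The sheaf property then
reduces to descent of closed subspaces. This is the content
of~\S\ref{S:repr}.

\subsection{Comparison with earlier work}
The only earlier proof known to us in this generality is Rydh's. Later
work, such as~\cite{baranovsky,ekedahl-skjelnes,fantechi-ricolfi}, relies on
it. That proof has the following ingredients, none of which is needed here.
\begin{enumerate}[(i)]
\item The kernel of a multiplicative law, its filtration in positive
characteristic, and its behavior under limits, localization and smooth base
change \cite[\S\S2.1--2.3]{rydh}.
\item The push-forward along an arbitrary morphism, which rests on a theorem
about schematic images of integral morphisms \cite[\S3.3 and \S A.2]{rydh}.
\item The reduction to finitely presented schemes over a strictly henselian
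base, used to prove that the charts are \etale{} \cite[\S3.3]{rydh}.
\end{enumerate}
We do not reprove the other results of~\cite{rydh}, such as the properties of
the image or the comparison with the symmetric product.

Several of the ideas below are borrowed. The plan of covering the functor by
regular loci in $\Gamma^d(U/S)$ is that of~\cite{rydh}. Describing the fibers
of such a chart as Weil restrictions is how Rydh treats the Hilbert functor
in~\cite{rydh-hilb}, where the subspaces are finite and flat. The
Cayley--Hamilton theorem for laws is attributed to Bergmann
in~\cite[Prop.~2.1.6]{rydh}, and is proved there, as here, by passing to a
tensor power. For affine $X$, the ideal of $C(\alpha)$ is the polarized
Cayley--Hamilton ideal of Chenevier~\cite[\S1]{chenevier}, which is known to
commute with base change~\cite{wang-erickson}. In characteristic zero this
ideal goes back to Ang\'eniol, cf.~\cite[\S3.2]{baranovsky}. Closely related
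subschemes are the Cayley scheme of Chen and Ng\^o~\cite{chen-ngo} and
Koll\'ar's Chow hull~\cite[\S5]{kollar}. Our contribution is to define
$C(\alpha)$ directly on any separated space, through norms of ideals, and to
use it in place of the image.

\subsection{Notation and conventions}
Rings are commutative, and $d\geq 1$ is fixed. (For $d=0$ the functor is $S$.)
We write $X_T=X\times_S T$. As in~\cite{stacks}, an algebraic space is an fppf
sheaf whose diagonal is representable by schemes and which has an \etale{}
cover by a scheme. No quasi-separatedness is assumed. A morphism is
\emph{integral} if it is affine and locally given by integral ring
homomorphisms. A \emph{thickening} is a surjective closed immersion; its ideal
need not be nilpotent. We use freely that closed subspaces satisfy fppf
descent and that being integral is fppf-local on the base.

\setcounter{secnumdepth}{3}
\setcounter{tocdepth}{1}
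\tableofcontents

\section{Norms and families of zero cycles}\label{S:norms}

We recall the affine theory in~\S\ref{SS:norms}. In~\S\ref{SS:functor} we
define the functor $\FGamma^d_{X/S}$ and compute its diagonal.

\subsection{Norms and divided powers}\label{SS:norms}

Let $B$ be an $A$-algebra. For an $A$-algebra $A'$ we put $B'=B\otimes_A A'$.

\begin{definition}
A \emph{norm} on $B/A$ is a multiplicative polynomial law $B\to A$ which is
homogeneous of degree $d$. That is, it is a collection of maps
$N\colon B'\to A'$, natural in $A'$, such that $N(bc)=N(b)N(c)$ and
$N(a)=a^d$ for all $b,c\in B'$ and $a\in A'$.
\end{definition}

\begin{xpar}\label{X:roby}
The algebra of divided powers $\Gamma^d_A(B)$ has the following properties.
\begin{enumerate}[(R1)]
\item Homomorphisms of $A$-algebras $\Gamma^d_A(B)\to A'$ correspond to norms
on $B'/A'$, naturally in $A'$ and $B$. In particular, $\Gamma^d$ commutes with
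base change. See~\cite[Thms.~III.3 and~IV.1]{roby1} and~\cite{roby2}.
\item The functor $\Gamma^d_A$ preserves
surjections~\cite[Prop.~IV.8]{roby1}.
\item If $B$ is a free $A$-module, then the homomorphism
$\Gamma^d_A(B)\to B^{\otimes d}$ induced by $b\mapsto b\otimes\dots\otimes b$
is injective~\cite[Prop.~IV.5]{roby1}.
\end{enumerate}
\end{xpar}

\begin{xpar}
Let $Z\to T$ be an affine morphism of schemes. By (R1), the spectra of the
algebras of divided powers glue to a scheme $\Gamma^d(Z/T)$, affine over $T$.
A \emph{cycle} on $Z/T$ is a section of $\Gamma^d(Z/T)\to T$. A morphism
$g\colon Z\to Z'$ of schemes affine over $T$ takes a cycle $\alpha$ to a cycle
$g_*\alpha$, whose norm is $N\circ g^*$.

The \emph{sum} of $d$ sections $x_1,\dots,x_d$ of $Z\to T$ is the cycle with
norm $b\mapsto\prod_i x_i^*(b)$. For $Z=\Spec B$ and $T=\Spec A$, the
homomorphism in (R3) corresponds to the morphism
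$Z\times_T\dots\times_T Z\to\Gamma^d(Z/T)$ given by the sum of the
projections.
\end{xpar}

\begin{xpar}[Carriers]\label{X:carriers}
Let $Z_0\inj Z$ be a closed subscheme. By (R2), $\Gamma^d(Z_0/T)$ is a closed
subscheme of $\Gamma^d(Z/T)$. We say that $Z_0$ \emph{carries} $\alpha$ if
$\alpha$ factors through $\Gamma^d(Z_0/T)$. We then use the same letter for
the cycle on $Z_0$ and the cycle on $Z$.

If $Z_0=\Spec(B/I)$ and $\alpha$ has norm $N$, then by (R1) the subscheme
$Z_0$ carries $\alpha$ if and only if $N(b+i)=N(b)$ for all $A'$, $b\in B'$
and $i\in IB'$. If this holds for two ideals, then it holds for their sum.
Thus \emph{the intersection of two carriers of $\alpha$ carries $\alpha$}.
\end{xpar}

\subsection{The functor $\FGamma^d_{X/S}$}\label{SS:functor}

\begin{definition}[{\cite[\S3.1]{rydh}}]
Let $Y$ be an algebraic space separated over a scheme $T$. A \emph{family} on
$Y/T$ is a pair $(Z,\alpha)$, where $Z\inj Y$ is a closed subspace integral
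over $T$ and $\alpha$ is a cycle on $Z/T$. Two families $(Z_1,\alpha_1)$ and
$(Z_2,\alpha_2)$ are \emph{equivalent} if some cycle on a closed subspace of
$Z_1\cap Z_2$ induces both $\alpha_1$ and $\alpha_2$.

For a separated morphism of algebraic spaces $X\to S$ and an $S$-scheme $T$,
we let $\FGamma^d_{X/S}(T)$ be the set of equivalence classes of families on
$X_T/T$. Base change makes $\FGamma^d_{X/S}$ a functor.
\end{definition}

The relation is transitive by~\pref{X:carriers}. Note that equivalent families
with the same subspace $Z$ are equal. Note also that
$\FGamma^d_{X/S}\times_S S'=\FGamma^d_{X_{S'}/S'}$ for every $S$-scheme~$S'$.

\begin{lemma}\label{L:diagonal}
The diagonal of $\FGamma^d_{X/S}\to S$ is represented by closed immersions.
\end{lemma}
\begin{proof}
Let $(Z_1,\alpha_1)$ and $(Z_2,\alpha_2)$ be families on $X_T/T$. They become
equivalent over a $T$-scheme $T'$ exactly when $T'$ is mapped by
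$(\alpha_1,\alpha_2)$ into the closed subscheme
\[
\Gamma^d\bigl((Z_1\cap Z_2)/T\bigr)\inj
\Gamma^d(Z_1/T)\times_T\Gamma^d(Z_2/T).\qedhere
\]
\end{proof}

\section{The incidence subspace}\label{S:incidence}

In this section $Y$ is an algebraic space separated over a scheme $T$, the
closed subspace $Z\inj Y$ is \emph{affine} over $T$, and $\alpha$ is a cycle
on $Z/T$. We do not assume that $Z$ is integral over $T$.

\subsection{Definition and base change}

\begin{xpar}[Norm of an ideal]\label{X:norm-ideal}
Let $N$ be a norm on $B/A$ and let $I\subseteq B$ be an ideal. We let
$N(I)\subseteq A$ be the ideal generated by the coefficients of all
polynomials
\[
N(t_1b_1+\dots+t_nb_n)\in A[t_1,\dots,t_n],\qquad n\geq 1,\quad b_i\in I.
\]
For every $A$-algebra $A'$ we have $N(IB')=N(I)A'$. The inclusion $\supseteq$
follows from the naturality of $N$. For the other inclusion, write finitely
many given elements of $IB'$ as $b'_j=\sum_i a_{ij}b_i$ with $a_{ij}\in A'$
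and $b_i\in I$. Then $N(\sum_j u_jb'_j)$ is obtained from $N(\sum_i t_ib_i)$
by the substitution $t_i=\sum_j a_{ij}u_j$.
\end{xpar}

Let $x\colon T'=\Spec A'\to Y$ be any morphism. Write $Z_{T'}=\Spec B'$ and
let $N$ be the norm of $\alpha_{T'}$. The section of $Y_{T'}\to T'$ given by
$x$ is a closed immersion, since $Y/T$ is separated. Its intersection with
$Z_{T'}$ is defined by an ideal $I_x\subseteq B'$.

The formation of $I_x$ commutes with base change in $A'$. By
\pref{X:norm-ideal}, so does the formation of $N(I_x)\subseteq A'$. By
\etale{} descent, the closed subschemes $V(N(I_x))$ are therefore the
pull-backs of a unique closed subspace of $Y$.

\begin{definition}
The \emph{incidence subspace} $C_Y(\alpha)\inj Y$ is the closed subspace such
that $x\colon\Spec A'\to Y$ factors through $C_Y(\alpha)$ if and only if
$N(I_x)=0$.
\end{definition}

\begin{proposition}\label{P:formal}
The incidence subspace has the following properties.
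\begin{enumerate}[\upshape(i)]
\item It commutes with every base change $T'\to T$.
\item It is unchanged if $Z$ is replaced by a closed subscheme carrying
$\alpha$. In particular, equivalent families have the same incidence subspace.
\item As a set, $C_Y(\alpha)$ is contained in $Z$.
\item $Z\cap C_Y(\alpha)=C_Z(\alpha)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) is clear from the definition. In (ii), the norm factors through the
smaller subscheme, and $I_x$ surjects onto the corresponding ideal of that
subscheme. For (iii), let $x$ be a field-valued point outside $Z$. Then
$1\in I_x$ and $N(1)=1$, so $x$ is not in $C_Y(\alpha)$. For (iv), if $x$
factors through $Z$, then $I_x$ is the kernel of $x^*\colon B'\to A'$, which
does not depend on $Y$.
\end{proof}

\begin{example}
Let $Y=Z=\Spec A[y]$. If $x$ is the point $y=a$, then $I_x=(a-y)$ and $N(I_x)$
is generated by $N(a-y)$. Thus $C_Y(\alpha)$ is the divisor of the
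characteristic polynomial of $y$.

For instance, let $A=\mathbb{Q}[u]$ and let $\alpha$ be the sum of the
sections $y=\pm u$, cf.~\cite[\S2.3]{rydh}. Then $C_Y(\alpha)=V(y^2-u^2)$, and
this is also the smallest carrier. Over $u=0$ the incidence subspace is the
fiber $V(y^2)$, whereas the smallest carrier drops to $V(y)$.
\end{example}

\subsection{The Cayley--Hamilton theorem}

\begin{proposition}\label{P:CH}
Let $C=C_Z(\alpha)$.
\begin{enumerate}[\upshape(i)]
\item The scheme $C$ is integral over $T$, and each geometric fiber of
$C\to T$ has at most $d$ points.
\item The subscheme $C$ carries $\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $T=\Spec A$ and $Z=\Spec B$.

(i) For $b\in B$ put $\chi_b(t)=N(t-b)\in A[t]$. The polynomial $N(t-ub)$ is
homogeneous of degree $d$ in $t,u$, and equals $t^d$ for $u=0$. Hence $\chi_b$
is monic of degree $d$. Let $x\colon\Spec A'\to C$ be a morphism and put
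$a=x^*(b)$. Then $a-b\in I_x$, and so
\[
\chi_b(a)=N(a-b)=0.
\]
Taking $x=\mathrm{id}_C$ shows that $C$ is integral over $T$.

For the fibers we may, by \pref{P:formal}(i), assume that $A$ is an
algebraically closed field. All points of $C$ are then closed and rational. By
the Chinese remainder theorem, some $b$ takes distinct values on any given
finite set of them. These values are roots of $\chi_b$, so there are at most
$d$ points.

(ii) Suppose first that $\alpha$ is a sum of sections $x_1,\dots,x_d$. Then
$N=\prod_j x_j^*$ gives $N(I_{x_i})=0$. So every $x_i$ factors through $C$,
and $C$ carries $\alpha$.

Next, let $V$ be the spectrum of a polynomial ring over $A$, possibly in
infinitely many variables. Let $H=\Gamma^d(V/T)$, let $\beta$ be the universal
cycle on $V_H/H$, and consider the closed subscheme
\[
H_0=\beta^{-1}\bigl(\Gamma^d(C_{V_H}(\beta)/H)\bigr)\inj H.
\]
By \pref{P:formal}(i), a morphism $H'\to H$ factors through $H_0$ if and only
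if $\beta_{H'}$ is carried by its incidence subscheme. By the first case, the
sum morphism $V\times_T\dots\times_T V\to H$ factors through $H_0$. By (R3),
the ideal of $H_0$ is then zero. Thus (ii) holds for every cycle on $V/T$.

In general, choose a closed immersion of $Z$ into such a $V$. Both $Z$ and
$C_V(\alpha)$ carry $\alpha$. By \pref{X:carriers} so does their intersection,
which is $C$ by \pref{P:formal}(iv).
\end{proof}

\begin{definition}
A family $(Z,\alpha)$ is \emph{tight} if $C_Z(\alpha)=Z$.
\end{definition}

Tightness does not depend on the embedding of $Z$ in $Y$. Unlike minimality of
$Z$, it is preserved by arbitrary base change.

\begin{corollary}\label{C:tight}
Every family is equivalent to a tight family. If $(Z,\alpha)$ is a tight
family on $Y/T$, then
\begin{enumerate}[\upshape(i)]
\item $Z$ is contained in $C_Y(\alpha)$, and $Z\inj C_Y(\alpha)$ is a
thickening;
\item if $Z_0\inj Z$ carries $\alpha$, then $Z_0\inj Z$ is a thickening.
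\end{enumerate}
\end{corollary}
\begin{proof}
Given any family $(Z,\alpha)$, the subscheme $C=C_Z(\alpha)$ carries $\alpha$
by Proposition~\pref{P:CH}. The family $(C,\alpha)$ is tight by
\pref{P:formal}(ii) and~(iv). Statement (i) follows from \pref{P:formal}(iii)
and~(iv). For (ii), apply \pref{P:formal}(ii) and~(iii) to $Z_0\inj Z$. They
show that the set $Z=C_Z(\alpha)$ is contained in $Z_0$.
\end{proof}

\section{Representability of $\FGamma^d_{X/S}$}\label{S:repr}

Let $X\to S$ be a separated morphism of algebraic spaces, and write
$F=\FGamma^d_{X/S}$. We first construct \etale{} charts of the presheaf $F$,
and then use them to show that $F$ is a sheaf. Both steps use the following
form of the topological invariance of \etale{} morphisms.

\subsection{Lifting along thickenings}

\begin{lemma}\label{L:lift}
Let $U$ be a scheme \etale{} over $X$, and let $Z_0\inj Z$ be a thickening of
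algebraic spaces over $X$. Then every $X$-morphism $Z_0\to U$ extends to an
$X$-morphism $Z\to U$.
\end{lemma}
\begin{proof}
The given morphism is a section of the \etale{} morphism
$U\times_X Z_0\to Z_0$, hence an open immersion. Let $V\subseteq U\times_X Z$
be the open subspace whose points are those of its image. Then $V\to Z$ is
representable and \etale{}, and it is an isomorphism over $Z_0$. It is
therefore universally bijective, and hence an
isomorphism~\cite[Thm.~17.9.1]{egaIV}. Its inverse gives the extension.
\end{proof}

\subsection{\'Etale charts}\label{SS:charts}

In this subsection $S$ is an affine scheme, and $f\colon U\to X$ is an
\etale{} morphism from an affine scheme. Since $f$ is separated, any lift to
$U_T$ of a closed immersion into $X_T$ is again a closed immersion.

The $T$-points of the affine scheme $\Gamma^d(U/S)$ are the cycles $\beta$ on
$U_T/T$. We put $C(\beta)=C_{U_T}(\beta)$. By Proposition~\pref{P:CH}, this
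scheme is integral over $T$ and carries $\beta$.

\begin{definition}
The cycle $\beta$ is \emph{regular} if $C(\beta)\to X_T$ is a closed
immersion. In that case $(C(\beta),\beta)$ is a family on $X_T/T$, and we
denote its class by $f_*\beta\in F(T)$.
\end{definition}

Regularity is preserved by base change, and $f_*$ commutes with base change.

\begin{lemma}\label{L:open}
A cycle $\beta$ is regular if and only if $C(\beta)\to X_T$ is universally
injective. The regular cycles form an open subscheme
$P_U\subseteq\Gamma^d(U/S)$.
\end{lemma}
\begin{proof}
Put $W=C(\beta)$. The morphism $g\colon W\to X_T$ is integral, because $W/T$
is integral and $X_T/T$ is separated. It is also locally of finite type, and
hence finite. In particular, $R=W\times_{X_T}W$ is integral over $T$.

The diagonal $W\to R$ is a base change of the diagonal of $f$, and so it is an
open immersion. Let $D\subseteq R$ be its complement. Then $D$ is empty if and
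only if $g$ is universally injective. In that case $g$ is a finite
monomorphism, that is, a closed immersion~\cite[Cor.~18.12.6]{egaIV}. This
proves the first statement.

The image of $D$ in $T$ is closed, and the formation of $D$ commutes with base
change. So $\beta_{T'}$ is regular if and only if $T'\to T$ avoids this image.
Apply this to the universal cycle to obtain $P_U$.
\end{proof}

\begin{proposition}\label{P:fiber}
Let $(Z,\alpha)$ be a tight family on $X_T/T$. Then $s\mapsto s_*\alpha$ is a
bijection
\[
\Hom_{X_T}(Z,U_T)\longrightarrow
\bigl\{\beta\in P_U(T)\;:\;f_*\beta=[(Z,\alpha)]\bigr\}.
\]
\end{proposition}
\begin{proof}
Let $s\colon Z\to U_T$ be an $X_T$-morphism, and put $\beta=s_*\alpha$. As $s$
is a closed immersion, \pref{P:formal}(ii) and \pref{C:tight}(i) show that it
factors through a thickening $Z\inj C(\beta)$. Since $Z\to X_T$ is universally
injective, so is $C(\beta)\to X_T$. Thus $\beta$ is regular, and the inclusion
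$Z\inj C(\beta)$ shows that $f_*\beta=[(Z,\alpha)]$.

The map is injective. Indeed, $s$ is an $X_T$-morphism $Z\to C(\beta)$, and
there is at most one such morphism because $C(\beta)\to X_T$ is a
monomorphism.

Conversely, let $\beta$ be regular with $f_*\beta=[(Z,\alpha)]$. Then there is
a closed subspace $Z_0$ of $Z\cap C(\beta)\inj X_T$ and a cycle $\alpha_0$ on
$Z_0$ which induces both $\alpha$ and $\beta$. By \pref{C:tight}(ii), the
inclusion $Z_0\inj Z$ is a thickening. By Lemma~\pref{L:lift}, the morphism
$Z_0\inj C(\beta)\inj U_T$ extends to an $X_T$-morphism $s\colon Z\to U_T$.
Then $s_*\alpha=(s|_{Z_0})_*\alpha_0=\beta$.
\end{proof}

\begin{proposition}\label{P:charts}
The morphism $f_*\colon P_U\to F$ is representable by schemes and \etale{}.
Let $U$ range over the finite disjoint unions of members of an \etale{} cover
of $X$ by affine schemes. Then the morphisms $P_U\to F$ are jointly
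surjective.
\end{proposition}
\begin{proof}
Let $T\to F$ be a morphism from a scheme, represented by a tight family
$(Z,\alpha)$. By Lemma~\pref{L:diagonal}, the fiber product $E=P_U\times_F T$
is a closed subscheme of $P_U\times_S T$. For the remaining statements we may
assume that $T$ is affine. Since tightness is preserved by base change,
Proposition~\pref{P:fiber} gives
\[
E(T')=\Hom_Z(Z_{T'},\,U\times_X Z),
\]
naturally in the $T$-scheme $T'$.

Recall that a morphism of schemes is \etale{} if it is formally \etale{} and
locally of finite presentation. The second condition holds if and only if the
functor of points takes cofiltered limits of affine schemes to
colimits~\cite[Prop.~8.14.2]{egaIV}. The functor $T'\mapsto Z_{T'}$ preserves
affine schemes, their cofiltered limits, and closed immersions with nilpotent
ideal. Hence $E\to T$ inherits both conditions from the \etale{} morphism
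$U\times_X Z\to Z$.

Finally, let $t\colon\Spec k\to T$ be a point with $k$ algebraically closed.
As the family is tight, \pref{P:CH}(i) shows that $(Z_t)_{\mathrm{red}}$ is a
finite disjoint union of copies of $\Spec k$. Each of them lifts to a member
of the given cover of $X$. So $(Z_t)_{\mathrm{red}}\to X$ lifts to one of our
schemes $U$. By Lemma~\pref{L:lift} the morphism $Z_t\to X$ lifts to $U$ as
well, and thus $t$ lifts to $P_U\times_F T$.
\end{proof}

\subsection{Descent}

The base $S$ is now an arbitrary algebraic space. By \pref{P:formal}(ii), an
element $\xi\in F(T)$ has a well-defined incidence subspace $C(\xi)\inj X_T$.

\begin{proposition}\label{P:canonical}
Let $\xi\in F(T)$. Then $C(\xi)$ is integral over $T$, and $\xi$ is
represented by a unique family of the form $(C(\xi),\alpha)$. This
representative commutes with arbitrary base change.
\end{proposition}
\begin{proof}
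Represent $\xi$ by a tight family $(Z,\alpha)$. By \pref{C:tight}(i), we have
a thickening $Z\inj C(\xi)$.

Whether $C(\xi)\to T$ is integral can be checked \etale{}-locally on $T$. So
we may assume that $T$ is affine, and replace $X/S$ by $X_T/T$. By
Propositions~\pref{P:charts} and~\pref{P:fiber}, after passing to an \etale{}
cover of $T$ we may further assume that $Z\to X$ lifts to an affine scheme $U$
\etale{} over $X$. By Lemma~\pref{L:lift} the lift extends to $C(\xi)$. The
resulting morphism $C(\xi)\to U_T$ is a closed immersion, so $C(\xi)$ is
affine over $T$.

Over an affine open subscheme of $T$, let $b$ be a function on $C(\xi)$. Its
restriction to $Z$ is a root of a monic polynomial $p$. Then $p(b)$ is
nilpotent, so $b$ is a root of a power of $p$. Hence $C(\xi)$ is integral over
$T$.

It follows that $(C(\xi),\alpha)$ is a family representing $\xi$. It is unique
because equivalent families with the same subspace are equal. The last
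statement follows from uniqueness and \pref{P:formal}(i).
\end{proof}

\begin{corollary}\label{C:sheaf}
The functor $F$ is a sheaf in the fppf topology.
\end{corollary}
\begin{proof}
Let $\{T_i\to T\}$ be an fppf cover. By Lemma~\pref{L:diagonal}, two elements
of $F(T)$ which agree on every $T_i$ are equal.

Let $\xi_i\in F(T_i)$ agree on the products $T_i\times_T T_j$. Then their
representatives $(C(\xi_i),\alpha_i)$ also agree there, by
Proposition~\pref{P:canonical}. Hence the $C(\xi_i)$ descend to a closed
subspace $Z\inj X_T$, which is integral over $T$. The morphisms
$\alpha_i\colon T_i\to\Gamma^d(Z/T)$ then glue to a cycle $\alpha$ on $Z/T$.
The class of $(Z,\alpha)$ restricts to $\xi_i$ for every $i$.
\end{proof}

\subsection{Representability by an algebraic space}

\begin{theorem}\label{T:main}
Let $X\to S$ be a separated morphism of algebraic spaces. Then
$\FGamma^d_{X/S}$ is represented by an algebraic space $\Gamma^d(X/S)$ which
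is separated over~$S$.
\end{theorem}
\begin{proof}
The functor $F$ is an fppf sheaf by Corollary~\pref{C:sheaf}. The morphism
$F\to F\times_S F$ is a closed immersion by Lemma~\pref{L:diagonal}. As the
diagonal of $S$ is representable by schemes, so is the absolute diagonal
of~$F$.

Choose an \etale{} cover $\{S_i\to S\}$ by affine schemes.
Proposition~\pref{P:charts}, applied to $X_{S_i}/S_i$, gives an \etale{} cover
of $F\times_S S_i$ by schemes. The disjoint union of all these schemes is an
\etale{} cover of $F$. Thus $F$ is an algebraic space, and it is separated
over $S$.
\end{proof}

\begin{remark}
The charts also recover the affine case and the case of schemes with enough
affine open subsets \cite[\S3.1]{rydh}. Let $S$ be affine. If $X$ is affine,
take $U=X$. Every cycle is then regular, and Proposition~\pref{P:fiber} shows
that $F$ is represented by the spectrum of the algebra of divided powers.

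More generally, let $X$ be a scheme in which any $d$ points of a fiber lie in
a common affine open subset. For an affine open $U\subseteq X$,
Propositions~\pref{P:fiber} and~\pref{P:charts} show that $P_U=\Gamma^d(U/S)$
maps to $F$ by an \etale{} monomorphism, that is, an open immersion. These
open subspaces cover $F$ by \pref{P:CH}(i), so $\Gamma^d(X/S)$ is a scheme.
\end{remark}

\end{document}
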